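\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Real}{Re}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
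\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\wchi}{\widetilde{\chi}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Discrete Jacobians and the divisibility of Stickelberger elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galanakis and Spie{\ss} have used adelic Eisenstein cohomology classes to show that the smoothed Stickelberger elements of an abelian extension of a totally real field at non-positive integers lie in a product of local ideals. We give a short and elementary proof. It rests on summation by parts and on a signed fundamental domain for the $S$-units which is a discrete Jacobian of step functions.
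\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the divisibility theorem for Stickelberger elements of Galanakis and Spie{\ss} (\cite{gs}, Thm.\ 1.1). Their proof develops equivariant sheaf cohomology for a Grothendieck topology on the adeles and constructs Eisenstein classes in it. These are related to zeta values through the work of Beilinson, Kings and Levin \cite{bkl} and are then paired with a hyperhomology class. The argument below needs no Eisenstein or Shintani cocycle and no homological algebra, and it assumes no rationality or integrality theorem for zeta values. From number theory we use Dirichlet's $S$-unit theorem, the finiteness of ray class groups, the reciprocity law and \v{C}ebotarev's theorem. From geometry we use that a rational polyhedral cone can be subdivided into rational simplicial cones.

Let $F$ be a totally real field of degree $n\ge 1$ with set of real places $S_\infty$, let $K/F$ be a finite abelian extension and put $G=\Gal(K/F)$. Let $S$ and $T$ be disjoint finite sets of primes of $F$ such that $K/F$ is unramified at the primes outside $S$. We write $\fb\mapsto \sigma_\fb$ for the Artin map, which sends a prime to its arithmetic Frobenius. The Stickelberger functions are the meromorphic continuations of
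\[
\Theta_S(s)=\sum_{\fb}\Norm(\fb)^{-s}[\sigma_\fb^{-1}],\qquad
\Theta_{S,T}(s)=\prod_{\ft\in T}\bigl(1-\Norm(\ft)^{1-s}[\sigma_\ft^{-1}]\bigr)\cdot\Theta_S(s),
\]
where $\fb$ runs through the integral ideals prime to $S$. We abbreviate $\Theta_{S,\{\fq\}}$ to $\Theta_{S,\fq}$.

Fix an integer $k\ge 0$. For $v\in S$ let $I_v\subseteq G$ be the inertia group and $\sigma_v\in G/I_v$ the arithmetic Frobenius, and for $v\in S_\infty$ let $\sigma_v\in G$ be the complex conjugation at $v$. The local ideals in question are
\begin{equation}
\label{ideals}
\cI_v^{(k)}=\begin{cases}
\ker\bigl(\bZ[G]\to \bZ[G/I_v]/([\sigma_v]-\Norm(v)^k)\bigr) & \text{if $v\in S$,}\\
([\sigma_v]-(-1)^k)\,\bZ[G] & \text{if $v\in S_\infty$.}
\end{cases}
\end{equation}
The hypothesis on $T$ involves the reduction map
\begin{equation}
\label{reduction}
H^0(K,\bQ/\bZ(k+1))\longrightarrow \bigoplus_{v} H^0(k(v),(\bQ/\bZ)'(k+1)).
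\end{equation}
Here $v$ runs through the primes of $K$ above $T$, $k(v)$ is the residue field, and $(\bQ/\bZ)'$ is the part of $\bQ/\bZ$ prime to the characteristic of $k(v)$.

\begin{theorem}[Galanakis--Spie{\ss}]
\label{theorem:main}
Assume that \eqref{reduction} is injective. Then for every $\fp\in S$
\[
\Theta_{S,T}(-k)\in\prod_{v\in S\cup S_\infty,\; v\ne\fp}\cI_v^{(k)}.
\]
\end{theorem}

\begin{remarks}
(a) In the arXiv version of \cite{gs} the relation in the first line of \eqref{ideals} is printed as $[\sigma_v^{-1}]-\Norm(v)^k$. For $k=0$ this makes no difference. For $k>0$ the symbol $\sigma_v$ in that relation has to be read as the inverse of the Frobenius used in the Artin map, as the Euler factor $1-\Norm(v)^k[\sigma_v^{-1}]$ suggests, and it then gives \eqref{ideals}. With the other reading the assertion is false; see Example \ref{example:frobenius}.
\medskip

\noi (b) For $k=0$ the theorem was obtained by Dasgupta and Spie{\ss} \cite{ds}, with a real place omitted instead of $\fp$ and a somewhat stronger condition on $T$, and by Hirose \cite{hirose} with an arbitrary place omitted. Both proofs use a Shintani cocycle. For $k>0$ only the divisibility by all but one of the archimedean ideals was known before \cite{gs} (\cite{ds}, Thm.\ 5.9). We refer to (\cite{gs}, Remarks 1.2) for this history and for the relation to the equivariant Tamagawa number conjecture.
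\medskip

\noi (c) For $k>0$ no place needs to be omitted. This is a formal consequence of the proof, which we record as Corollary \ref{coro:all}.
\end{remarks}

Let us outline the proof. Write $(S\cup S_\infty)\setminus\{\fp\}=\{v_0,\ldots,v_r\}$ with $v_0$ real. The ideals in a given class are parametrized by the orbits of a group $\Ga\cong\bZ^r$ of $S$-units on a subset of $F^*$. For $1\le i\le r$ we choose a step function $h_i$ on $F^*$ which records whether $x$ is small at $v_i$. Replacing the partial derivatives in a Jacobian determinant by differences along a basis of $\Ga$ we obtain a function $J(h_1,\ldots,h_r)$. It is a signed fundamental domain for $\Ga$, so $\Theta_{S,\fq}(-k)$ is a regularized sum weighted by it. Like its continuous model, $J$ changes only by a divergence under suitable changes of its entries. This lets us replace each $h_i$ by a function $u_i$ with values in $\cI_{v_i}^{(k)}$, which accounts for the places $v_1,\ldots,v_r$. The factor at $v_0$ comes from the fact that $n-1$ linear forms on $F$ have a common zero.

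Several of the ingredients are borrowed. Summation over rational cones goes back to Shintani \cite{shintani}, and smoothing at a prime of degree one to Cassou-Nogu\`es \cite{cassou}. In cohomological terms $J$ is a cup product of $1$-cocycles evaluated on the fundamental class of $\Ga$. At the finite places our functions $h_i$ and $u_i$ are modelled on the cocycles of Spie{\ss} \cite{spiess} and of Dasgupta and Spie{\ss} (\cite{ds}, \S 3), and the latter paper is the work closest to ours. Signed fundamental domains were introduced by Diaz y Diaz and Friedman \cite{ddf}, and signed tilings related to Lemma \ref{lemma:degree} appear in \cite{dm}. That cones containing a line contribute nothing is a standard feature of Shintani's method (see e.g.\ \cite{cdg}). The passage from a single smoothing prime to $T$ follows \cite{hirose} and \cite{gs}. What is new here is that the real places, too, are treated one at a time as entries of the same Jacobian. This removes the need for an Eisenstein cocycle.

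\medskip
\paragraph{\bf Notation} We number the real places $v_0,\ldots,v_{n-1}$, write $x^{(0)},\ldots,x^{(n-1)}$ for the corresponding coordinates of $x\in F_\infty=F\otimes\bR$, and put $\|x\|=\max_i|x^{(i)}|$ and $N(x)=\prod_i x^{(i)}$. For a prime $v$ we denote by $\cO_v$ the valuation ring of the completion $F_v$ and put $|x|_v=\Norm(v)^{-\ord_v(x)}$. The local reciprocity maps $\rec_v:F_v^*\to G$ send uniformizers to arithmetic Frobenius elements.

The letter $\fq$ always denotes a prime of $F$ whose norm is a prime number $q$, and ``almost all $\fq$'' means all but finitely many of these. For an ideal $\cI\subseteq\bZ[G]$ we view $\cI[1/q]$ and the localization $\cI_{(p)}$ at a prime number $p$ as subgroups of $\bQ[G]$.

The characteristic function of a set $X$ is denoted by $1_X$. Functions on $F^*$ are extended to $F$ by zero. An abelian group acting on a set acts on functions by $(\ga f)(x)=f(\ga x)$.

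\section{Discrete Jacobians}

Let $\Ga$ be a free abelian group with basis $\ga_1,\ldots,\ga_r$, acting by automorphisms on a commutative ring $A$. Put $\partial_j=\ga_j-1$.

\begin{df}
The Jacobian of $f=(f_1,\ldots,f_r)\in A^r$ is
\begin{equation}
\label{jacobian}
J(f)=\sum_{\pi}\sgn(\pi)\prod_{i=1}^r\bigl(\ga_{\pi(1)}\cdots\ga_{\pi(i-1)}\,\partial_{\pi(i)}f_i\bigr),
\end{equation}
where $\pi$ runs through the permutations of $\{1,\ldots,r\}$. For $r=0$ we have $J=1$.
\end{df}

\begin{lemma}
\label{lemma:divergence}
Let $M_1,\ldots,M_r$ be $\Ga$-stable additive subgroups of $A$, and let $M$ be the subgroup generated by the products $m_1\cdots m_r$ with $m_i\in M_i$. Let $f,g\in A^r$ satisfy $\partial_jf_i\in M_i$ and $f_i-g_i\in M_i$ for all $i,j$. Then $J(f)$ and $J(g)$ lie in $M$, and
\[
J(f)-J(g)\in\partial_1M+\ldots+\partial_rM.
\]
\end{lemma}

\begin{proof}
We also have $\partial_jg_i\in M_i$, so the first assertion is clear. As $J$ is additive in each entry, we may pass from $f$ to $g$ one entry at a time. Thus it suffices to show that $J(f)\in\sum_j\partial_jM$ if $\partial_jf_i\in M_i$ for all $i,j$ and $f_l\in M_l$ for one index $l$.

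Consider the graded ring $A\otimes\bigwedge(\xi_1,\ldots,\xi_r)$, with multiplication twisted by the rule $\xi_ja=(\ga_ja)\xi_j$ for $a\in A$. Put $\xi=\sum_j\xi_j$ and $d\omega=\xi\omega-(-1)^{\deg\omega}\omega\xi$. Then $d$ is a graded derivation with $d\xi_j=0$ and $da=\sum_j(\partial_ja)\xi_j$, and $d^2=0$ because $\xi^2=0$. Therefore
\[
J(f)\,\xi_1\cdots\xi_r=df_1\cdots df_r=(-1)^{l-1}d\bigl(df_1\cdots df_{l-1}\cdot f_l\cdot df_{l+1}\cdots df_r\bigr).
\]
The element in parentheses has coefficients in $M$, and the claim follows.
\end{proof}

\begin{lemma}
\label{lemma:degree}
Let $\la=(\la_1,\ldots,\la_r):\Ga\to\bR^r$ be an isomorphism onto a lattice and put $D=\det(\la_i(\ga_j))$. For each $i$ let $h_i:\Ga\to\bR$ be a function that equals $1$ where $\la_i$ is sufficiently negative and $0$ where $\la_i$ is sufficiently positive. Then $J(h)$ has finite support and
\[
\sum_{\ga\in\Ga}J(h)(\ga)=\ep:=(-1)^r\sgn(D).
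\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:divergence} with $M_i$ the group of functions on whose support $\la_i$ is bounded. The elements of $M$ have finite support, so those of $\partial_jM$ have sum zero. Hence the sum in question is finite and independent of $h$.

We may therefore take $h_i(\ga)=\varphi(t\la_i(\ga))$, where $0<t<1$ and $\varphi$ is a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By Taylor's formula, uniformly in $\ga$,
\[
J(h)(\ga)=t^rD\prod_{i}\varphi'(t\la_i(\ga))+O(t^{r+1}).
\]
Both $J(h)(\ga)$ and the main term vanish unless $t\la(\ga)$ lies in a fixed bounded set, which happens for $O(t^{-r})$ elements $\ga$. The lattice $t\la(\Ga)$ has covolume $t^r|D|$. So as $t\to0$ the sum tends to $\sgn(D)(\int_\bR\varphi')^r=\ep$.
\end{proof}

\section{Regularized sums over cones}

\paragraph{\bf Summation by parts} In this section functions take values in $\bC[G]$, on which we fix a norm. For $y\in F$ put $\Delta_yg(x)=g(x+y)-g(x)$. For a finite, possibly empty, list $\uy=(y_1,\ldots,y_m)$ in $F^*$ put $\Delta_\uy=\Delta_{y_1}\cdots\Delta_{y_m}$.

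Let $\cW_\fq$ be the group of functions $F\to\bZ[1/q]$ that vanish outside $\cO_\fq$ and are given on $F\cap\cO_\fq$ by a function on the residue field $\bF_q$ with sum zero. It contains
\[
w_\fq=1_{\cO_\fq}-q\cdot1_{\fq\cO_\fq}.
\]
If $y$ is a unit at $\fq$ then its multiples exhaust $\bF_q$, so $\sum_{j=0}^{q-1}(1+\Delta_y)^j=0$ on $\cW_\fq$. This polynomial in $\Delta_y$ has constant term $q$. Hence $\Delta_y$ is invertible on $\cW_\fq$.

\begin{df}
A function $g$ on $F$ is called admissible if $\Delta_\uy g$ is absolutely summable over $F$ for some list $\uy$. If the entries of $\uy$ are units at $\fq$ we put
\begin{equation}
\label{regsum}
Z_\fq(g)=\sum_{x\in F}\bigl(\Delta_{-\uy}^{-1}w_\fq\bigr)(x)\cdot\Delta_\uy g(x).
\end{equation}
\end{df}

We have $\sum_xW(x)\Delta_yf(x)=\sum_x\Delta_{-y}W(x)f(x)$ for $W$ bounded and $f$ absolutely summable. So \eqref{regsum} does not change when $\uy$ is lengthened, and by concatenating two lists we see that it is independent of $\uy$. Thus $Z_\fq(g)$ is well defined for almost all $\fq$, and it equals $\sum_xw_\fq(x)g(x)$ if $g$ itself is absolutely summable.

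\begin{lemma}
\label{lemma:regsum}
Let $g,g'$ be admissible, $\alpha\in\bC[G]$ and $\ga\in F^*$. Then $\alpha g+g'$ and $\ga g$ are admissible, and the following holds for almost all $\fq$.
\medskip

\noi (a) $Z_\fq(\alpha g+g')=\alpha Z_\fq(g)+Z_\fq(g')$ and $Z_\fq(\ga g)=Z_\fq(g)$.
\medskip

\noi (b) If $g$ has values in an ideal $\cI$ of $\bZ[G]$ then $Z_\fq(g)\in\cI[1/q]$.
\end{lemma}

\begin{proof}
For linearity use a common list for $g$ and $g'$. For invariance note that $\Delta_{\uy/\ga}\circ\ga=\ga\circ\Delta_\uy$ and that $\ga w_\fq=w_\fq$ if $\ga$ is a unit at $\fq$, and substitute $\ga x$ for $x$ in \eqref{regsum}. In (b) the function $\Delta_\uy g$ is absolutely summable with values in the discrete group $\cI$, so it has finite support.
\end{proof}

\paragraph{\bf Conical functions} A {\it rational form} is a linear form on $F_\infty$ that maps $F$ into $\bQ$. A function on $F$ is {\it conical} if it depends only on the signs ($+$, $-$ or $0$) of finitely many rational forms. Note that $1_{\{0\}}$ is conical. An {\it open rational cone} is a subset of $F_\infty\setminus\{0\}$ defined by finitely many inequalities $\ell>0$ with $\ell$ rational. Rational forms are dense among all linear forms, so these cones give a basis for the topology of the sphere $(F_\infty\setminus\{0\})/\bR_{>0}$.

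We call a function {\it conical near} $a\in F_\infty\setminus\{0\}$ if it agrees with a conical function on the points of $F$ in some open rational cone containing $a$. For example a function of $\sgn(x^{(i)})$ is conical near every $a$ with $a^{(i)}\ne0$. Since the sphere is compact, a function that is conical near every $a\ne0$ is conical.

A {\it Schwartz function} is a function on $F$ that is supported on a lattice and periodic under a sublattice of finite index. The restriction to $F$ of a locally constant function with compact support on the finite adeles is of this type.

\begin{prop}
\label{prop:cones}
Let $c$ be a conical function and $\phi$ a Schwartz function.
\medskip

\noi (a) The function $c\phi N^k$ is admissible.
\medskip

\noi (b) If $c$ depends only on the signs of $n-1$ rational forms then $Z_\fq(c\phi N^k)=0$ for almost all $\fq$.
\medskip

\noi (c) Assume that $c(0)=0$ and that all ratios $|x^{(i)}/x^{(j)}|$ are bounded on the support of $c$. Then $g_s=c\phi|N|^{-s}$ is absolutely summable for $\Real(s)>1$, and there is a list $\uy$ such that $\sum_x|\Delta_\uy g_s(x)|$ converges locally uniformly for $\Real(s)>-k-1$.
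\end{prop}

\begin{proof}
For (b) let $y\in F^*$ be a common zero of the $n-1$ forms. After multiplying it by a positive integer we may assume that it is a period of $\phi$. Then $\Delta_y^{nk+1}(c\phi N^k)=c\phi\,\Delta_y^{nk+1}N^k=0$.

For (a) and (c) put $P=N^k$ and $P=|N|^{-s}$ respectively. Partition $F_\infty$ into finitely many cones $\sum_{j=1}^d\bR_{>0}\,y_j$, with $0\le d\le n$ and linearly independent $y_j\in F$, such that $c$ is constant on the points of $F$ in each of them. We may take the $y_j$ to be periods of $\phi$. The support of $\phi$ meets such a cone in finitely many disjoint sets $C=z+\sum_j\bZ_{\ge0}\,y_j$ with $z\in\sum_j(0,1]\,y_j$. So it suffices to treat $g=1_CP$ for one such set $C$ on which $c\ne0$.

Let $\uy$ contain each $y_j$ exactly $e$ times. Then $\Delta_\uy g$ is supported on the points $x=z+\sum_jm_jy_j$ with integers $m_j\ge-e$. All but finitely many of them have $m_j\ge0$ for some $j$. For such $x$ and $j$ the value $\Delta_\uy g(x)$ is a linear combination, with bounded coefficients, of the values $\Delta_{y_j}^eg(x')$ at the points $x'=x+\sum_{l\ne j}a_ly_l$ with $0\le a_l\le e$. Since $m_j\ge0$, either all or none of the points $x',x'+y_j,\ldots,x'+ey_j$ lie in $C$. Hence $\Delta_{y_j}^eg(x')$ equals $\Delta_{y_j}^eP(x')$ if $x'\in C$, and is zero otherwise.

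In case (a) this vanishes for $e>nk$, so $\Delta_\uy g$ has finite support. In case (c) it is bounded by the maximum of the $e$-th derivative of $P$ in the direction $y_j$ on the segment from $x'$ to $x'+ey_j$. On the cone all $|x^{(i)}|$ are comparable to $\|x\|$. Therefore $\Delta_\uy g(x)=O(\|x\|^{-n\Real(s)-e})$ for large $\|x\|$, locally uniformly in $s$. This is summable over a lattice if $n\Real(s)+e>n$. Now take $e=0$ and $e=n(k+2)$.
\end{proof}

\section{Jacobians and special values of zeta functions}

We fix $\fp\in S$ and write $S\setminus\{\fp\}=\{v_n,\ldots,v_r\}$, so that $r=n+\#S-2$. Choose an open subgroup $U\subseteq\cO_\fp^*$ with $-1\notin U$ and $\rec_\fp(U)=1$. Let $\Ga$ be the group of $S$-units of $F$ that lie in $U$. It is torsion-free and has finite index in the group of $(S\setminus\{\fp\})$-units. For $x\in F^*$ put
\[
\la_i(x)=\log|x^{(i)}/x^{(0)}|\quad(1\le i<n),\qquad \la_i(x)=\log|x|_{v_i}\quad(n\le i\le r).
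\]
By Dirichlet's theorem $(\log|\cdot|_{v_i})_{0\le i\le r}$ embeds $\Ga$ as a lattice in the hyperplane of vectors with sum zero. The $\la_i$ are linear coordinates on this hyperplane, so $\la$ maps $\Ga$ isomorphically onto a lattice in $\bR^r$. We fix a basis $\ga_1,\ldots,\ga_r$ of $\Ga$ and let $\ep$ be the sign of Lemma \ref{lemma:degree}. From now on Jacobians are formed in the ring $A$ of all functions $F^*\to\bQ[G]$.

\medskip
\paragraph{\bf Parametrizing ideals} Let $(x)^S$ denote the prime-to-$S$ part of the ideal $(x)$. The group $\cP=\{(x)^S\mid x\in F^*\cap U\}$ contains a ray, so it has finite index in the group of fractional ideals prime to $S$. Let $\cR$ be a set of coset representatives. For $\fa\in\cR$ put
\[
L_\fa=\{x\in F^*\cap U\mid \fb(x):=\fa\,(x)^S\text{ is integral}\}.
\]
Then $x\mapsto\fb(x)$ is a bijection from $L_\fa/\Ga$ to the set of integral ideals in $\fa\cP$. We note that
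\begin{equation}
\label{schwartz}
1_{L_\fa}\,\phi_n\cdots\phi_r\ \text{ is a Schwartz function}
\end{equation}
whenever each $\phi_i$ is locally constant with compact support on $F_{v_i}$. Indeed, it is the restriction to $F$ of $1_U\otimes\bigotimes_i\phi_i\otimes\bigotimes_{v\notin S\cup S_\infty}1_{\fa^{-1}\cO_v}$. This holds at $x=0$ as well, because $0\notin U$.

Define a $\Ga$-invariant function $\Psi_{\fa,s}$ on $F$ by $\Psi_{\fa,s}(x)=\Norm(\fb(x))^{-s}[\sigma_{\fb(x)}^{-1}]$ for $x\in L_\fa$, and by zero elsewhere. For $x\in L_\fa$ the product formula and the reciprocity law give
\begin{equation}
\label{reciprocity}
\Norm(\fb(x))=\Norm(\fa)\,|N(x)|\prod_{i=n}^r|x|_{v_i},\qquad
\sigma_{\fb(x)}^{-1}=\sigma_\fa^{-1}\prod_{i=0}^r\rec_{v_i}(x).
\end{equation}
Hence the function $\Psi_\fa:=\Psi_{\fa,-k}$, which has values in $\bZ[G]$, factors as
\begin{equation}
\label{factor}
\Psi_\fa=\Norm(\fa)^k[\sigma_\fa^{-1}]\cdot1_{L_\fa}\,N^k\,\chi_0\chi_1\cdots\chi_r,
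\end{equation}
where $\chi_i:F_{v_i}^*\to\bQ[G]^*$ is the locally constant character
\[
\chi_i(x)=\sgn(x)^k\,[\rec_{v_i}(x)]\quad(0\le i<n),\qquad \chi_i(x)=|x|_{v_i}^k\,[\rec_{v_i}(x)]\quad(n\le i\le r).
\]

\paragraph{\bf Step functions} For $i\ge n$ put $h_i=1_{\cO_{v_i}}$. For $1\le i<n$ we need a rational substitute for the condition $|x^{(i)}|\le|x^{(0)}|$. For each integer $t\ge1$ the set of $a\ne0$ with
\[
|a^{(i)}|\le|a^{(0)}|\qquad\text{and}\qquad t\,|a^{(0)}|\le\|a\|\le(t+1)\,|a^{(0)}|
\]
has compact image in the sphere. Cover it by finitely many open rational cones on which $|a^{(i)}|<2|a^{(0)}|$ and $\|a\|>(t-1)|a^{(0)}|$. Let $h_i$ be the characteristic function of the union of all these cones, for all $t$. The family is locally finite where $a^{(0)}\ne0$, so $h_i$ is conical near every such point $a$. For every $i\in\{1,\ldots,r\}$ we now have
\begin{equation}
\label{step}
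h_i(x)=1\ \text{ if }\la_i(x)\le0,\qquad h_i(x)=0\ \text{ if }\la_i(x)\ge\log2.
\end{equation}
In particular $\la_i$ is bounded on the support of $\partial_jh_i$.

Let $M_i\subseteq A$ be the group of functions $f$ such that $\la_i$ is bounded above on the support of $f$ and
\begin{itemize}
\item for $1\le i<n$: $\chi_if$ is conical near every $a$ with $a^{(0)}\ne0$;
\item for $n\le i\le r$: $\chi_if$ extends to a locally constant function with compact support on $F_{v_i}$.
\end{itemize}
These groups are $\Ga$-stable, since $\chi_i\cdot\ga f=\chi_i(\ga)^{-1}\ga(\chi_if)$. Moreover
\begin{equation}
\label{dh}
\partial_jh_i\in M_i\qquad\text{for all }i,j.
\end{equation}
Indeed, as $\la_i$ is also bounded below on its support, $\partial_jh_i$ vanishes near the relevant points at which $\chi_i$ is not locally constant. These are the $a$ with $a^{(i)}=0\ne a^{(0)}$ if $i<n$, and $0\in F_{v_i}$ if $i\ge n$. Let $M$ be the group attached to $M_1,\ldots,M_r$ in Lemma \ref{lemma:divergence}.

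\begin{lemma}
\label{lemma:admissible}
For $f\in M$ the function $f\Psi_\fa$ is admissible, and $Z_\fq((\partial_jf)\Psi_\fa)=0$ for all $j$ and almost all $\fq$.
\end{lemma}

\begin{proof}
We may assume that $f=f_1\cdots f_r$ with $f_i\in M_i$. The function $c=\chi_0\prod_{1\le i<n}\chi_if_i$ is conical near every $a$ with $a^{(0)}\ne0$. It vanishes near every other $a\ne0$, because $\|x\|/|x^{(0)}|$ is bounded on its support. Hence it is conical. By \eqref{schwartz} and \eqref{factor} we have $f\Psi_\fa=c\phi N^k$ with a Schwartz function $\phi$, so Prop.\ \ref{prop:cones} (a) applies. The second assertion follows from Lemma \ref{lemma:regsum} (a) and $(\partial_jf)\Psi_\fa=\partial_j(f\Psi_\fa)$.
\end{proof}

\begin{prop}
\label{prop:zeta}
For almost all $\fq$ we have
\[
\Theta_{S,\fq}(-k)=\ep\sum_{\fa\in\cR}Z_\fq\bigl(J(h)\Psi_\fa\bigr).
\]
\end{prop}

\begin{proof}
By \eqref{step} we may apply Lemma \ref{lemma:degree} to the functions $\ga\mapsto h_i(\ga x)$. This gives
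\begin{equation}
\label{domain}
\sum_{\ga\in\Ga}J(h)(\ga x)=\ep\qquad\text{for every }x\in F^*.
\end{equation}
Next consider one term $\pm f_1\cdots f_r$ of $J(h)$, where $f_i$ is a $\Ga$-translate of some $\partial_jh_i$. On the support of $c=f_1\cdots f_{n-1}\prod_{i=0}^{n-1}[\rec_{v_i}]$ all ratios $|x^{(i)}/x^{(j)}|$ are bounded. So $c$ vanishes near every $a\ne0$ with a zero coordinate. Near every other $a\ne0$ its factors are conical, hence $c$ is conical. For $i\ge n$ the function $f_i$ is locally constant with compact support on $F_{v_i}^*$, and $|\cdot|_{v_i}$ takes finitely many values on its support. By \eqref{schwartz} and \eqref{reciprocity} it follows that $J(h)\Psi_{\fa,s}$ is a finite sum of functions $b^{-s}c\phi|N|^{-s}$, with $b>0$ and with $c,\phi$ as in Prop.\ \ref{prop:cones} (c).

Choose one list $\uy$ that works in Prop.\ \ref{prop:cones} (c) for all these summands and all $\fa$. Let $\fq\notin S$ be prime to its entries and to all $\fa\in\cR$. By \eqref{regsum} the function $\sum_\fa Z_\fq(J(h)\Psi_{\fa,s})$ is holomorphic for $\Real(s)>-k-1$. For $\Real(s)>1$ it is the absolutely convergent series $\sum_\fa\sum_xw_\fq(x)J(h)(x)\Psi_{\fa,s}(x)$. For $x\in L_\fa$ we have $w_\fq(x)=1-q$ if $\fq\mid\fb(x)$ and $w_\fq(x)=1$ otherwise. Summing over each $\Ga$-orbit by means of \eqref{domain} we find that the series equals
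\[
\ep\sum_\fb\Norm(\fb)^{-s}[\sigma_\fb^{-1}]-\ep\,q\sum_{\fq\mid\fb}\Norm(\fb)^{-s}[\sigma_\fb^{-1}]=\ep\,\Theta_{S,\fq}(s).
\]
The assertion follows by analytic continuation to $s=-k$.
\end{proof}

\section{Divisibility of Stickelberger elements}

We keep the notation of the previous section and put $\cI=\prod_{i=0}^r\cI_{v_i}^{(k)}$. The local ideals enter through the relation
\begin{equation}
\label{congruence}
1-\chi_i(x)^{-1}\in\cI_{v_i}^{(k)},
\end{equation}
which holds for all $x\in F_{v_i}^*$ if $i<n$ and for all $x\in\cO_{v_i}\setminus\{0\}$ if $i\ge n$. Indeed, in the first case $\chi_i(x)^{-1}$ is $1$ or $(-1)^k[\sigma_{v_i}]$. In the second case it lies in $\bZ[G]$, and its image in $\bZ[G/I_{v_i}]$ is a power of $\Norm(v_i)^k[\sigma_{v_i}^{-1}]$.

\medskip
\paragraph{\bf Changing the entries of the Jacobian} Let $B\subseteq\Ga$ be the finite set of products of distinct elements among $\ga_1,\ldots,\ga_r$, including $1$. Expanding the differences in \eqref{jacobian} we see that
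\begin{equation}
\label{monomials}
J(f)(x)\ \text{ is a signed sum of monomials }\ f_1(\beta_1x)\cdots f_r(\beta_rx),\qquad\beta_i\in B,
\end{equation}
with signs and elements $\beta_i$ independent of $f$. Choose $\kappa>1$ with $\kappa^{-1}\le|\beta^{(i)}|\le\kappa$ for all $\beta\in B$ and $0\le i<n$. For $1\le i<n$ choose a rational form $\ell_i$ such that
\[
|\ell_i(x)-x^{(i)}|\le\kappa^{-4}\|x\|\qquad\text{for all }x\in F_\infty.
\]
Put $\wchi_i(x)=\chi_i(-1)$ if $\ell_i(x)<0$ and $\wchi_i(x)=1$ otherwise. This is a conical approximation to $\chi_i$. We define $u=(u_1,\ldots,u_r)\in A^r$ by
\[
u_i=1-\wchi_i\chi_i^{-1}\quad(1\le i<n),\qquad u_i=h_i\,(1-\chi_i^{-1})\quad(n\le i\le r).
\]
By \eqref{congruence} the function $u_i$ has values in $\cI_{v_i}^{(k)}$.

\begin{lemma}
\label{lemma:swap}
We have $J(u)\in M$, and $Z_\fq(J(h)\Psi_\fa)=Z_\fq(J(u)\Psi_\fa)$ for almost all $\fq$.
\end{lemma}

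\begin{proof}
The difference $h_i-h_iu_i$ equals $h_i\wchi_i\chi_i^{-1}$ for $i<n$ and $h_i\chi_i^{-1}$ for $i\ge n$, so it lies in $M_i$. By \eqref{dh} and Lemmas \ref{lemma:divergence} and \ref{lemma:admissible} both assertions hold with $hu=(h_1u_1,\ldots,h_ru_r)$ in place of $u$. It remains to show that $J(hu)=J(u)$.

For $i\ge n$ we have $h_iu_i=u_i$. So by \eqref{monomials} it suffices to prove the following: if $u_i(\beta_ix)\ne0$ for all $1\le i<n$, then $h_i(\beta_ix)=1$ for all these $i$. Now if $u_i(y)\ne0$ then $\ell_i(y)\,y^{(i)}\le0$, hence $|y^{(i)}|\le|\ell_i(y)-y^{(i)}|\le\kappa^{-4}\|y\|$. Taking $y=\beta_ix$ we get
\[
|x^{(i)}|\le\kappa^{-2}\|x\|<\|x\|\qquad(1\le i<n).
\]
This forces $\|x\|=|x^{(0)}|$. Therefore $|(\beta_ix)^{(i)}|\le\kappa^{-1}|x^{(0)}|\le|(\beta_ix)^{(0)}|$, and $h_i(\beta_ix)=1$ by \eqref{step}.
\end{proof}

The next lemma takes care of the place $v_0$.

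\begin{lemma}
\label{lemma:line}
The function $\chi_0^{-1}J(u)\Psi_\fa$ is admissible, and $Z_\fq(\chi_0^{-1}J(u)\Psi_\fa)=0$ for almost all $\fq$.
\end{lemma}

\begin{proof}
By \eqref{jacobian} and \eqref{factor} the function is a $\bQ[G]$-linear combination of products
\[
1_{L_\fa}\,N^k\prod_{i=1}^r\chi_i\cdot(\beta_i\,\partial_{j_i}u_i),\qquad\beta_i\in B.
\]
For $i\ge n$ we have $\partial_ju_i=\partial_jh_i-\partial_j(h_i\chi_i^{-1})\in M_i$, so the $i$-th factor extends to a locally constant function with compact support on $F_{v_i}$. For $i<n$ we have
\[
\chi_i(x)\cdot(\beta\,\partial_ju_i)(x)=\chi_i(\beta)^{-1}\,\wchi_i(\beta x)-\chi_i(\beta\ga_j)^{-1}\,\wchi_i(\beta\ga_jx),
\]
and each of the two terms depends only on the sign of one rational form in $x$. Multiplying out and using \eqref{schwartz} we obtain a finite sum of functions $c\phi N^k$, where $c$ depends on the signs of $n-1$ rational forms and $\phi$ is a Schwartz function. The identity holds at $x=0$ too, since $\phi(0)=0$. Now apply Prop.\ \ref{prop:cones} (a) and (b).
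\end{proof}

\begin{prop}
\label{prop:oneprime}
For almost all $\fq$ we have $\Theta_{S,\fq}(-k)\in\cI[1/q]$.
\end{prop}

\begin{proof}
By Prop.\ \ref{prop:zeta} and Lemmas \ref{lemma:swap} and \ref{lemma:line} we have, for almost all $\fq$,
\[
\Theta_{S,\fq}(-k)=\ep\sum_{\fa\in\cR}Z_\fq\bigl((1-\chi_0^{-1})\,J(u_1,\ldots,u_r)\,\Psi_\fa\bigr).
\]
By \eqref{congruence} and \eqref{monomials} the three factors have values in $\cI_{v_0}^{(k)}$, in $\prod_{i=1}^r\cI_{v_i}^{(k)}$ and in $\bZ[G]$ respectively. The assertion follows from Lemma \ref{lemma:regsum} (b).
\end{proof}

\paragraph{\bf Passage to the set $T$} For a prime $\ft\notin S$ put $\delta_\ft=1-\Norm(\ft)^{k+1}[\sigma_\ft^{-1}]$, and let $\delta_T=\prod_{\ft\in T}\delta_\ft$. The following is a variant of a well-known lemma (compare \cite{coates} and \cite{gs}, \S 6).

\begin{lemma}
\label{lemma:cebotarev}
Assume that \eqref{reduction} is injective. Let $\cQ$ be a set consisting of almost all $\fq$ and disjoint from $S$. Then $\delta_T$ lies in the ideal $\cJ\subseteq\bZ[G]$ generated by the $\delta_\fq$ with $\fq\in\cQ$.
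\end{lemma}

\begin{proof}
The set $\cQ$ has density one. By \v{C}ebotarev's theorem each $\sigma\in G$ equals $\sigma_\fq$ for some $\fq\in\cQ$, and then $[\sigma]\equiv q^{k+1}$ modulo $\cJ$. For $\sigma=1$ this shows that $\cJ$ contains a non-zero integer. Hence $\bZ[G]/\cJ=\bZ/m\bZ$ for some $m\ge1$. Let $\psi:\bZ[G]\to\bZ/m\bZ$ be the projection and let $\omega:\Gal(K(\mu_m)/F)\to(\bZ/m\bZ)^*$ be the cyclotomic character. Every $\tau\in\Gal(K(\mu_m)/F)$ is the Frobenius of some $\fq\in\cQ$ prime to $m$, so
\begin{equation}
\label{cyclotomic}
\psi([\tau|_K])=q^{k+1}=\omega(\tau)^{k+1}.
\end{equation}
Thus $\omega^{k+1}$ is trivial on $\Gal(K(\mu_m)/K)$, i.e.\ $H^0(K,\bQ/\bZ(k+1))$ contains an element of order $m$.

Let $p^a>1$ be a prime power dividing $m$. As \eqref{reduction} is injective, its target has an element of order $p$, so some $\ft\in T$ does not divide $p$. Apply \eqref{cyclotomic} to a Frobenius element $\tau$ in the decomposition group of $\ft$. Since $\omega(\tau)\equiv\Norm(\ft)$ modulo $p^a$ we obtain $\psi(\delta_\ft)\equiv0$ modulo $p^a$. It follows that $\psi(\delta_T)=0$.
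\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $p$ be a prime number. By Prop.\ \ref{prop:oneprime} we have $\delta_\fq\Theta_S(-k)\in\cI_{(p)}$ for almost all $\fq$. By Lemma \ref{lemma:cebotarev} the element $\Theta_{S,T}(-k)=\delta_T\Theta_S(-k)$ lies in $\cI_{(p)}$ as well. Finally, $\bigcap_p\cI_{(p)}=\cI$.
\end{proof}

\paragraph{\bf Complements} We close with the two statements announced in the introduction.

\begin{coro}
\label{coro:all}
If $k\ge1$ and \eqref{reduction} is injective then $\Theta_{S,T}(-k)\in\prod_{v\in S\cup S_\infty}\cI_v^{(k)}$.
\end{coro}

\begin{proof}
Denote the product by $\cI'$. Let $p$ be a prime number, let $\fp$ be any prime of $F$ above $p$, and let $\sigma\in G$ lift the Frobenius at $\fp$. The element $\eta=1-\Norm(\fp)^k[\sigma^{-1}]$ divides $1-\Norm(\fp)^{k\#G}$, so it is a unit of $\bZ_{(p)}[G]$. If $\fp\in S$ then $\eta\in\cI_\fp^{(k)}$, and if $\fp\notin S$ then $\Theta_{S\cup\{\fp\}}(-k)=\eta\,\Theta_S(-k)$. In both cases Prop.\ \ref{prop:oneprime} for the set $S\cup\{\fp\}$ yields $\delta_\fq\Theta_S(-k)\in\cI'_{(p)}$ for almost all $\fq$. We conclude by Lemma \ref{lemma:cebotarev} as before.
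\end{proof}

\begin{example}
\label{example:frobenius}
The arithmetic Frobenius in \eqref{ideals} cannot be replaced by its inverse. Take $k=1$, $F=\bQ$, $K=\bQ(\mu_7)^+$, $S=\{2,7\}$, $\fp=7$ and $T=\{5\}$. The map \eqref{reduction} is injective because its source has no $5$-torsion. The partial zeta function of the class $\pm a$ modulo $7$, for $0<a<7$, has the value $-7B_2(a/7)$ at $s=-1$. With $\tau=[\sigma_2^{-1}]=[\sigma_5^{-1}]$ we get
\[
\Theta_{S,T}(-1)=(1-2\tau)(1-25\tau)\cdot\tfrac1{42}(-13+11\tau+23\tau^2)=-2+36\tau-22\tau^2.
\]
Its image in $\bZ[G]/([\sigma_2^{-1}]-2)=\bF_7$ is $3$, whereas its image in $\bZ[G]/([\sigma_2]-2)$ is $0$.

The same happens over every $F$. Let $k=1$, let $K/F$ be cyclic of degree $3$, let $\psi\ne1$ be a character of $G$, and let $S$, $T$, $\fp$ be as in Theorem \ref{theorem:main}. By the functional equation $\theta=\psi(\Theta_{S,T}(-1))\in\bZ[\mu_3]$ is non-zero. Choose a prime $\mathfrak l\nmid3\theta$ of $\bZ[\mu_3]$ whose norm is a prime number $p$ unramified in $K$. By \v{C}ebotarev's theorem for $K(\mu_p)/F$ there is a prime $v\notin S\cup T$ with $\zeta:=\psi(\sigma_v^{-1})\ne1$ and $\Norm(v)\equiv\zeta$ modulo $\mathfrak l$. Modulo $\mathfrak l$ the character $\psi$ kills $[\sigma_v^{-1}]-\Norm(v)$, but it maps $\Theta_{S\cup\{v\},T}(-1)$ to $(1-\zeta^2)\theta\not\equiv0$.
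\end{example}

\end{document}
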